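\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A short proof of the convergence theorem for Sudler products
of quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_n$ be the best approximation denominators of a quadratic irrational
$\alpha$. Grepstad and Neum\"uller proved that
$Q_n(\alpha)=\prod_{r=1}^{q_n}|2\sin\pi r\alpha|$ has a positive limit along
each residue class of $n$ modulo the period of the continued fraction of
$\alpha$. We give a short proof that uses only calculus and the basic
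properties of convergents. A telescoping sum shows that deleting the first
partial quotient of $\alpha$, while lowering $n$ by one, changes $\log Q_n$ by
$\OO(1/q_n)$. Deleting a whole period gives the theorem, with error term
$\OO(1/q_n)$.
\end{abstract}

\begin{quote}
\emph{Keywords:} Sudler product, quadratic irrational, continued fraction,
double sine function.\\
\emph{MSC 2020:} 11J70, 41A60
\end{quote}

\section{Introduction}

This paper concerns the Sudler product
\[
P_N(\alpha)=\prod_{r=1}^{N}|2\sin\pi r\alpha|
\]
of an irrational number $\alpha$, which goes back to Erd\H{o}s and Szekeres
\cite{ES} and Sudler \cite{Su}. We consider its values
\[
Q_n(\alpha):=P_{q_n}(\alpha)
\]
at the best approximation denominators $q_n=q_n(\alpha)$. Mestel and
Verschueren \cite{MV} showed that $Q_n(\alpha)$ has a positive limit when
$\alpha$ is the golden mean. The extension to all quadratic irrationals, which
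they conjectured, is due to Grepstad and Neum\"uller.

\begin{thm}[{\cite[Theorem 1.2]{GN}}]\label{thm:main}
Let $a_1,\ldots,a_\ell\in\NN$ and $\alpha=[0;\overline{a_1,\ldots,a_\ell}]$.
For every $k\in\{0,1,\ldots,\ell-1\}$, the limit
\[
C_k=\lim_{m\to\infty}Q_{\ell m+k}(\alpha)
\]
exists, and $0<C_k<\infty$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{GN}}]\label{cor:pre}
If $\beta=[a_0;a_1,\ldots,a_h,\overline{a_{h+1},\ldots,a_{h+\ell}}]$ and
$\alpha=[0;\overline{a_{h+1},\ldots,a_{h+\ell}}]$, then for every
$k\in\{0,1,\ldots,\ell-1\}$,
\[
\lim_{m\to\infty}Q_{h+\ell m+k}(\beta)=\lim_{m\to\infty}Q_{\ell m+k}(\alpha).
\]
\end{cor}

These results have since been extended to products with a perturbed argument
\cite{ATZ,AB,GNZ}. The shortest earlier proof known to us is that of
Aistleitner and Borda \cite[Theorem 4]{AB}. It gives the error term
$\OO(q_n^{-1/2}\log^{3/4}q_n)$, which Hauke \cite{Ha} refined to
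$\OO(q_n^{-2/3}\log^{2/3}q_n)$. All these arguments compare $Q_n(\alpha)$,
factor by factor, with the sine product at the convergent $p_n/q_n$. The
comparison leads to a conditionally convergent product. To handle it one needs
the asymptotics of $q_{n-1}/q_n$ and $q_n|q_n\alpha-p_n|$, a splitting of the
range of factors, summation by parts, and a discrepancy-type bound for sums of
fractional parts.

Our aim is to give a proof that needs none of these steps. We compare $\alpha$
with $T\alpha=\{1/\alpha\}$ instead of with $p_n/q_n$, and we do so through the
exact identity
\begin{equation}\label{eq:intro}
\log Q_n(\alpha)-\log Q_{n-1}(T\alpha)
=\Phi_\alpha(\alpha)-\Phi_\alpha(\alpha+q_n\alpha-p_n).
\end{equation}
Here $\Phi_\alpha$ is continuously differentiable and does not depend on $n$,
so the right hand side is $\OO(1/q_n)$. If $T^\ell\alpha=\alpha$, then $\ell$
applications of \eqref{eq:intro} show that the increments of
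$(\log Q_{\ell m+k}(\alpha))_{m\geq1}$ are absolutely summable. This proves
existence and positivity of the limit together. It also gives the sharper
estimate
\begin{equation}\label{eq:rate}
Q_{\ell m+k}(\alpha)=C_k+\OO(1/q_{\ell m+k}).
\end{equation}

The tools behind \eqref{eq:intro} are not new. The function $\exp\Phi_\alpha$
is the double sine function of Shintani \cite{Sh} and Kurokawa (see
\cite{KK}). Up to normalization it is also Faddeev's quantum dilogarithm
\cite{Fa} and Ruijsenaars' hyperbolic gamma function \cite{Ru}, and its
integral representation and difference equations are standard. Exact
renormalization by a special function of this kind was carried out for Gauss
sums by Fedotov and Klopp \cite{FK}. Closest to our Theorem~\ref{thm:rec} are
the renormalization formulas of Fedotov and Lukashova \cite{FL} for
trigonometric products with a non-real shift, and the reciprocity formula of
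Bettin and Drappeau \cite{BD} for the $q$-Pochhammer symbol at roots of unity.
What we add is the observation that a real version of such a formula, taken at
$N=q_n$, yields Theorem~\ref{thm:main} at once. We prove the formula from
scratch, and no result from the papers above is assumed.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
recalls three facts on continued fractions. The reciprocity formula is proved
in Section~\ref{sec:rec}, and Theorem~\ref{thm:main} and
Corollary~\ref{cor:pre} are deduced in Section~\ref{sec:proof}. In
Section~\ref{sec:remarks} we record a product formula for $C_k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\lfloor x\rfloor$ and $\{x\}$ for the integer and fractional parts of
$x$. Empty products equal $1$. For an irrational
$\alpha=[0;a_1,a_2,\ldots]\in(0,1)$, the Gauss map is given by
\[
T\alpha:=\{1/\alpha\}=[0;a_2,a_3,\ldots].
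\]
Implied constants may depend on $\alpha$, but never on $n$ or $m$.

\subsection{Continued fraction expansions}

We index the convergents $p_n/q_n=p_n(\alpha)/q_n(\alpha)$ as in \cite{GN}:
\begin{align*}
q_0&=0, & q_1&=1, & q_{n+1}&=a_nq_n+q_{n-1},\\
p_0&=1, & p_1&=0, & p_{n+1}&=a_np_n+p_{n-1}.
\end{align*}
Let $n\geq1$. The first fact we need is the classical inequality
\begin{equation}\label{eq:approx}
|q_n\alpha-p_n|<1/q_n .
\end{equation}
Next, $q_{i+1}\geq q_i$ and $q_{i+2}\geq2q_i$ for all $i$, and so
\begin{equation}\label{eq:tail}
\sum_{i\geq n}\frac1{q_i}\leq\frac4{q_n}.
\end{equation}
Finally, the sequences $(q_i(T\alpha))_{i\geq0}$ and
$(p_{i+1}(\alpha))_{i\geq0}$ both begin with $0,1$ and obey the same recursion.
Hence
\begin{equation}\label{eq:shift}
q_n(T\alpha)=p_{n+1}(\alpha)\leq q_{n+1}(\alpha).
\end{equation}

\section{A reciprocity formula for $P_N(\alpha)$}\label{sec:rec}

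In this section $\alpha\in(0,1)$ is an arbitrary irrational. We first write
$\log(2\sin\pi x)$ and $\log(2\sin(\pi x/\alpha))$ as differences of one and
the same function $\Phi_\alpha$. The sum $\log P_N(\alpha)$ will then
telescope.

\subsection{The function $\Phi_\alpha$}

We start from a classical integral.

\begin{lem}\label{lem:int}
For $0<x<1$,
\[
I(x):=\int_0^\infty\left(\frac{\cosh((2x-1)t)}{\sinh t}-\frac1t\right)
\frac{dt}{t}=-\log(2\sin\pi x).
\]
\end{lem}

\begin{proof}
The integrand and its $x$-derivative are $\OO(1/(1+t^2))$, locally uniformly in
$x$, so we may differentiate under the integral sign. The $x$-derivative is
\[
\frac{2\sinh((2x-1)t)}{\sinh t}
=2\sum_{j\geq0}\left(e^{-2(j+1-x)t}-e^{-2(j+x)t}\right),
\]
and all terms of this series have the same sign. Integrating termwise and using
the partial fraction expansion of the cotangent, we get
\[
I'(x)=\sum_{j\geq0}\left(\frac1{j+1-x}-\frac1{j+x}\right)=-\pi\cot\pi x .
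\]
Thus $I(x)=c-\log(2\sin\pi x)$ for a constant $c$. Since
$\cosh(t/2)/\sinh t=1/(2\sinh(t/2))$, the substitution $t\mapsto2t$ gives
$I(1/4)=\frac12I(1/2)$. This says that $c-\frac12\log2=\frac12(c-\log2)$, so
$c=0$.
\end{proof}

\begin{lem}\label{lem:phi}
There is a continuously differentiable real function $\Phi_\alpha$ on
$(0,1+\alpha)$ such that
\begin{align}
\Phi_\alpha(x)-\Phi_\alpha(x+\alpha)&=\log(2\sin\pi x)
 &&(0<x<1),\label{eq:stepalpha}\\
\Phi_\alpha(x)-\Phi_\alpha(x+1)&=\log(2\sin(\pi x/\alpha))
 &&(0<x<\alpha).\label{eq:stepone}
\end{align}
\end{lem}

\begin{proof}
For $0<x<1+\alpha$ put $u=2x-1-\alpha$, so that $|u|<1+\alpha$, and define
\begin{equation}\label{eq:phi}
\Phi_\alpha(x):=\int_0^\infty
\left(\frac{\sinh ut}{\sinh t\,\sinh\alpha t}-\frac{u}{\alpha t}\right)
\frac{dt}{2t}.
\end{equation}
The $x$-derivative of the integrand is
$\cosh ut/(\sinh t\,\sinh\alpha t)-1/(\alpha t^2)$. Both it and the integrand
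are $\OO(1/(1+t^2))$, locally uniformly in $x$. Indeed, the poles at $t=0$
cancel, and the hyperbolic quotients decay exponentially as $t\to\infty$. Hence
$\Phi_\alpha$ is well defined and continuously differentiable.

Replacing $x$ by $x+\alpha$ or $x+1$ replaces $u$ by $u+2\alpha$ or $u+2$, and
\begin{align*}
\sinh((u+2\alpha)t)-\sinh ut&=2\cosh((2x-1)t)\,\sinh\alpha t,\\
\sinh((u+2)t)-\sinh ut&=2\cosh((2x-\alpha)t)\,\sinh t .
\end{align*}
The first line gives $\Phi_\alpha(x+\alpha)-\Phi_\alpha(x)=I(x)$. The second
gives
\[
\Phi_\alpha(x+1)-\Phi_\alpha(x)
=\int_0^\infty\left(\frac{\cosh((2x-\alpha)t)}{\sinh\alpha t}
-\frac1{\alpha t}\right)\frac{dt}t=I(x/\alpha),
\]
by the substitution $t\mapsto t/\alpha$. Now apply Lemma~\ref{lem:int}.
\end{proof}

\subsection{Telescoping the product}

\begin{thm}\label{thm:rec}
Let $N\geq1$ and $M=\lfloor(N+1)\alpha\rfloor$. Then
\[
\log P_N(\alpha)-\log P_M(T\alpha)
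=\Phi_\alpha(\alpha)-\Phi_\alpha(\{(N+1)\alpha\}).
\]
\end{thm}

\begin{proof}
Put $x_r=\{r\alpha\}\in(0,1)$ for $r\geq1$. By \eqref{eq:stepalpha},
\[
\log|2\sin\pi r\alpha|=\Phi_\alpha(x_r)-\Phi_\alpha(x_r+\alpha).
\]
If there is no integer between $r\alpha$ and $(r+1)\alpha$, then
$x_r+\alpha=x_{r+1}$, and so
\[
\log|2\sin\pi r\alpha|=\Phi_\alpha(x_r)-\Phi_\alpha(x_{r+1}).
\]
Otherwise there is exactly one such integer $s$. In this case
$x_r+\alpha=x_{r+1}+1$, where $x_{r+1}=(r+1)\alpha-s\in(0,\alpha)$. Since
$x_{r+1}/\alpha\equiv-s\,T\alpha\pmod1$, equation \eqref{eq:stepone} gives
\[
\log|2\sin\pi r\alpha|=\Phi_\alpha(x_r)-\Phi_\alpha(x_{r+1})
+\log|2\sin(\pi s\,T\alpha)|.
\]
Now sum over $r=1,\ldots,N$. The values of $\Phi_\alpha$ telescope. The
integers $s$ that occur are those between $\alpha$ and $(N+1)\alpha$, namely
$1,\ldots,M$, and each occurs once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

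We first determine the effect on $Q_n$ of deleting the first $j$ partial
quotients.

\begin{lem}\label{lem:delete}
Let $\alpha\in(0,1)$ be irrational and let $j\geq0$ be a fixed integer. Then, as
$n\to\infty$,
\[
\log Q_{n+j}(\alpha)=\log Q_n(T^j\alpha)+\OO\bigl(1/q_n(T^j\alpha)\bigr).
\]
\end{lem}

\begin{proof}
Put $\delta_n=\delta_n(\alpha)=q_n\alpha-p_n$, so that
$(q_n+1)\alpha=p_n+(\alpha+\delta_n)$. By \eqref{eq:approx} we have
$0<\alpha+\delta_n<1$ for all large $n$. For such $n$ we apply
Theorem~\ref{thm:rec} with $N=q_n$. Then $M=p_n=q_{n-1}(T\alpha)$ by
\eqref{eq:shift}, and therefore
\begin{equation}\label{eq:onestep}
\log Q_n(\alpha)-\log Q_{n-1}(T\alpha)
=\Phi_\alpha(\alpha)-\Phi_\alpha(\alpha+\delta_n)
=\OO\bigl(1/q_n(\alpha)\bigr).
\end{equation}
The last step uses \eqref{eq:approx} and the differentiability of $\Phi_\alpha$
at $\alpha$.

For $i=0,\ldots,j-1$, apply \eqref{eq:onestep} to the number $T^i\alpha$ and
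the index $n+j-i$, and add the results. By \eqref{eq:shift} we have
$q_{n+j-i}(T^i\alpha)\geq q_n(T^j\alpha)$, so each of the $j$ error terms is
$\OO(1/q_n(T^j\alpha))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $T^\ell\alpha=\alpha$, Lemma~\ref{lem:delete} with $j=\ell$ gives
\[
\log Q_{n+\ell}(\alpha)-\log Q_n(\alpha)=\OO(1/q_n).
\]
By \eqref{eq:tail}, the sequence $(\log Q_{\ell m+k}(\alpha))_{m\geq1}$
therefore converges to a real number $L_k$, and its $m$th term differs from
$L_k$ by $\OO(1/q_{\ell m+k})$. This proves the theorem and the estimate
\eqref{eq:rate}, with $C_k=e^{L_k}>0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:pre}}

Neither $q_n(\beta)$ nor $Q_n(\beta)$ depends on $a_0$, so we may assume that
$a_0=0$. Then $T^h\beta=\alpha$, and Lemma~\ref{lem:delete} with $j=h$ shows
that $Q_{h+n}(\beta)/Q_n(\alpha)\to1$ as $n\to\infty$. It remains to take
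$n=\ell m+k$ and apply Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

Lemma~\ref{lem:delete} involves no periodicity and no Diophantine condition.
It shows that whenever the continued fractions of two irrationals have a common
tail, their sequences $(Q_n)_{n\geq1}$ are asymptotic to each other after a
shift of the index.

The proof also gives a formula for the constants $C_k$. Since $|\delta_n|$
decreases with $n$, we have
$|\delta_n|\leq|\delta_2|=1-a_1\alpha\leq\min(\alpha,1-\alpha)$ for $n\geq2$.
The irrational number $\alpha+\delta_n$ thus lies in $(0,1)$, and the identity
\eqref{eq:intro} holds for every $n\geq2$. Now let $\alpha$ be as in
Theorem~\ref{thm:main}, and write $\alpha_j=T^{\,j\bmod\ell}\alpha$ for
$j\in\ZZ$. Let $S_j=\exp\Phi_{\alpha_j}$ be the corresponding double sine
function, defined through \eqref{eq:phi}. Iterating \eqref{eq:intro}, we obtain
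\[
Q_n(\alpha)=2\sin(\pi\alpha_{k-1})\prod_{i=2}^{n}
\frac{S_{k-i}(\alpha_{k-i})}
{S_{k-i}\bigl(\alpha_{k-i}+\delta_i(\alpha_{k-i})\bigr)}
\qquad\text{for } n\geq1,\ n\equiv k\pmod\ell .
\]
The factors do not depend on $n$, and they tend to $1$ exponentially fast in
$i$. So the numbers $Q_{\ell m+k}(\alpha)$ are partial products of a single
absolutely convergent infinite product, whose value is $C_k$. Other product
formulas for $C_k$, in terms of fractional parts, are given in \cite{AB,GNZ}.

\end{document}
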